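\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathsf L}
\newcommand{\ff}{\mathbf f}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
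\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spc}{sp}

\begin{document}
\title{Character formulas for groups in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible characters of the general linear group $\GL(X)$ of an arbitrary object $X$ of the Verlinde category $\Ver_p$. They are expressed by antispherical $p$-Kazhdan--Lusztig polynomials. More generally, we prove a character formula for the group scheme in $\Ver_p$ attached to any reductive group and any Levi subgroup, in any positive characteristic. The main step realizes certain truncated endomorphism algebras for this group scheme as quotients of endomorphism algebras of ordinary tilting modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

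Let $\kk$ be an algebraically closed field of characteristic $p>0$. The {\it Verlinde category} $\Ver_p$ is the quotient of the category of tilting modules for $\SL_2$ by the negligible morphisms. It is a semisimple symmetric tensor category with simple objects $\sL_1=\mathbf 1,\sL_2,\ldots,\sL_{p-1}$, where $\sL_i$ comes from the simple module of dimension $i$ and highest weight $i-1$. Tensor products are given by
\begin{equation}\label{fusion}
\sL_a\otimes\sL_b\;\cong\bigoplus_{j=1}^{\min(a,\,p-b)}\sL_{b-a+2j-1}\qquad(a\leq b).
\end{equation}
For instance, $\sL_3\otimes\sL_3\cong\mathbf 1\oplus\sL_3$ when $p=5$, which no super vector space can satisfy. By a theorem of Coulembier, Etingof and Ostrik \cite{CEO}, every Frobenius exact symmetric tensor category of moderate growth is the representation category of an affine group scheme in $\Ver_p$. The basic examples are the groups $\GL(X)$ for
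\[
X=\sL_{n_1}\oplus\cdots\oplus\sL_{n_s}.
\]

The role of a maximal torus in $\GL(X)$ is played by $C=\prod_i\GL(\sL_{n_i})$. Its representations form a semisimple category, with simple objects $S(\la)$ indexed by
\[
\Lambda=\Big\{(\la^1|\cdots|\la^s)\in\prod_i\mathbb Z^{n_i}\;\Big|\;\la^i_1\geq\cdots\geq\la^i_{n_i}\geq\la^i_1-(p-n_i)\Big\}.
\]
The {\it character} of a $\GL(X)$-module is its class in the Grothendieck ring of $C$. This ring is a tensor product of Verlinde rings, with basis $[\la]=[S(\la)]$. We complete it with respect to the degree $\hgt(\la)=\sum_i(s-i)|\la^i|$.

Venkatesh \cite{Ven} classified the simple $\GL(X)$-modules $L(\la)$ by their highest weights $\la\in\Lambda$, and Kannan \cite{Kan24} proved a Steinberg tensor product theorem for them. Utiralova \cite{Uti} described how highest weights depend on the Borel subgroup. For $X$ with two simple summands she also studied the standard filtrations of projective modules. We know of no character formula for general $X$. Such a formula amounts to knowing the {\it decomposition numbers} $d_{\mu,\la}$ in the unitriangular system
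\begin{equation}\label{defd}
\Pi\cdot[\mu]=\sum_{\la\in\Lambda}d_{\mu,\la}\ch L(\la).
\end{equation}
Here $\Pi$ is the character of the symmetric algebra of the strictly lower triangular part of $\mathfrak{gl}(X)$, and infinite dimensional $L(\la)$ are allowed, see Section~\ref{sec:cons}. This leads to two questions. Which Kazhdan--Lusztig theory computes $d_{\mu,\la}$? And is there a comparison of algebras behind it?

We answer both using the ordinary group $H=\GL_N$, where $N=\sum_in_i$, and its Levi subgroup $K=\prod_i\GL_{n_i}$. Write $\chi_H$ and $\chi_K$ for Weyl characters. Let $\spc$ be the usual map from characters of $K$ onto the Verlinde ring, recalled in \eqref{sp}. For $r\geq1$ we define an involution of $\Lambda$ by $S(\la^\dagger)=\theta_r\otimes S(\la)^*$, where the invertible object $\theta_r$ is given in \eqref{theta}. For an ordinary group, $\theta_r$ is the weight $2(p^r-1)\rho$.

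\begin{intro}\label{thmA}
Let $X$ be any object of $\Ver_p$, and let $\la,\mu\in\Lambda$ with $0\leq\hgt(\mu-\la)<p^r$. Choose a sufficiently dominant character $\kappa$ of $K$ divisible by $p^r$, and write $\la^\dagger+\kappa=w\bullet\xi$ as in \eqref{RW}. Then $d_{\mu,\la}$ is the coefficient of $[\mu^\dagger+\kappa]$ in
\[
\Pi^{-1}\sum_y{}^pn_{y,w}(1)\,\spc\chi_H(y\bullet\xi),
\]
where the ${}^pn_{y,w}$ are the antispherical $p$-Kazhdan--Lusztig polynomials of the affine Weyl group of $H$.
\end{intro}

The condition on $\kappa$ is made explicit in \eqref{bound}. Hence every weight multiplicity of every simple $\GL(X)$-module is determined by a specified finite set of $p$-Kazhdan--Lusztig polynomials.

Our proof does not depend on the type. Let $H$ be any connected reductive group and $K$ any Levi subgroup. Restriction to $K$ followed by semisimplification is a symmetric monoidal functor
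\[
\Phi:\ \Tilt(H)\longrightarrow\cV=\ov{\Tilt(K)}.
\]
Its automorphisms form a group scheme $G$ in $\Ver_p$, which has opposite unipotent subgroups $G^\pm$. In the case above $G=\GL(X)$. Let $T(\nu)$ be the indecomposable tilting module of highest weight $\nu$. For an integer $D\geq 1$ let $\ff$ be the idempotent which projects $\Phi T(\nu)$ onto the weights $\mu$ with $\hgt(\nu-\mu)\leq D$. Our main result, Theorem~\ref{thm:main}, reads as follows.

\begin{intro}\label{thmB}
Let $\nu$ be dominant and, in terms of $D$, far from the walls not belonging to $K$. Then $\Phi$ induces a surjective homomorphism of algebras
\[
\End_H(T(\nu))\longrightarrow\End_{G^+,G^-}(\ff\,\Phi T(\nu)).
\]
\end{intro}

The target consists of the endomorphisms in $\cV$ which commute with the truncated actions of $G^+$ and $G^-$. It is therefore a local algebra, if it is nonzero. This forces the top part of $\Phi T(\nu)$ to agree with that of an indecomposable projective module for a Frobenius kernel of $G$. We obtain a character formula for all pairs $(H,K)$ and all $p$, Theorem~\ref{thm:char}. It applies in particular to the orthogonal and symplectic groups of the objects $Y\oplus Y^*\oplus X_0$, with $Y\in\Ver_p$ arbitrary and $X_0$ simple or zero.

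The passage to an ordinary group is loosely inspired by Ehrig and Stroppel \cite{ES}. They reach the Brauer algebra with an arbitrary integral parameter by passing to an ordinary Lie algebra $\mathfrak{so}(N)$ and cutting an endomorphism algebra down by the idempotent for small eigenvalues. Kazhdan--Lusztig theory is then inherited from $\mathfrak{so}(N)$. Theorem~\ref{thmB} resembles this: the parameter is the object $X$, the ordinary group is $H$, and the idempotent selects small depth. Brundan, Losev and Webster \cite{BLW} used a related truncation for $\mathfrak{gl}(m|n)$ over $\mathbb C$. The explicit formulas of \cite{ES} have no counterpart in our argument.

The difficulty is that $\Phi$ is not full. This happens already for $\GL(2|1)$ in characteristic $3$, see \cite{CEKO}. We show that a highest weight vector in a long tensor product can be corrected by vectors coming from $H$, in one group of factors after another. Each correction pushes the error to greater depth. In bounded depth the process ends, and so fullness holds after truncation.

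Several other ideas come from earlier work. The passage from tilting characters to simple characters follows Andersen \cite{And} and Sobaje \cite{Sob}, whose setting corresponds to $K$ being a torus. Factoring endomorphisms through highest weight spaces is familiar from the cellular bases of \cite{AST}. Semisimplification along a Levi subgroup of an exceptional group is close to Kannan's construction of exceptional Lie superalgebras \cite{Kan22}.

Two things are not done here. For exceptional $H$ we do not give a presentation of $G$ or a product formula for $\Pi$. We also do not treat those bilinear forms in $\Ver_p$ which do not come from a Levi subgroup.

\section{Tilting modules and semisimplification}

Let $H$ be a connected reductive group over $\kk$, with a fixed maximal torus and system of positive roots. Let $K$ be a standard Levi subgroup, and let $P=KU$ and $P^-=KU^-$ be the positive and negative parabolic subgroups. Choose a central cocharacter $\hgt$ of $K$ which is positive on the roots of $U$. It defines a grading on every $K$-module. For a finite dimensional module $M$, let $M_\tp$ be its component of highest degree. The {\it depth} of a component is its distance from that degree.

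We call a finite dimensional module {\it good} if it has a filtration by induced modules $\nabla(\la)$. A subscript $K$ indicates modules for $K$. The following facts can be found in \cite[II.4 and II.E]{Jan} and \cite{Don}.

\begin{enumerate}[(T1)]
\item Good modules, and tilting modules, are preserved by tensor products, by direct summands and by restriction to $K$.
\item We have $\Ext^1(T,M)=0$ for $T$ tilting and $M$ good. Every good module $M$ is the quotient of a tilting module $R$ by a good submodule. If all weights of $M$ are $\leq\la$, one can arrange the same for $R$.
\item We have $T(\la)_\tp=T_K(\la)$.
\item For dominant $\la$ and any $H$-module $M$ we have $\Ext^i_{P^-}(M,\nabla_K(\la))=\Ext^i_H(M,\nabla(\la))$ for all $i\geq0$.
\end{enumerate}

Let $\xi$ be a weight in the closure of the fundamental alcove for the $p$-dilated dot action of the affine Weyl group of $H$. Let $W^{(\xi)}$ be the set of those $w$ which are minimal in $W_{\rm f}w$, where $W_{\rm f}$ is the finite Weyl group, and maximal in $w\,{\rm Stab}(\xi)$. Each dominant weight has the form $w\bullet\xi$ with such $\xi$ and $w$. Riche and Williamson \cite{RW} proved for all $p$ that
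\begin{equation}\label{RW}
\ch T(w\bullet\xi)=\sum_{y\in W^{(\xi)}}{}^pn_{y,w}(1)\,\chi_H(y\bullet\xi)\qquad(w\in W^{(\xi)}).
\end{equation}

Let $\cV$ be the quotient of $\Tilt(K)$ by the negligible morphisms, see \cite{EO}, and write $M\mapsto\ov M$ for the quotient functor. Then $\cV$ is a semisimple symmetric tensor category whose objects are graded by $\hgt$. Its simple objects are
\[
S(\la)=\ov{T_K(\la)},\qquad\la\in\Lambda=\{\la\text{ dominant for }K\mid p\nmid\dim T_K(\la)\}.
\]
We write $[\la]$ for the class of $S(\la)$. For a character $\kappa$ of $K$ we have $S(\la)\otimes S(\kappa)=S(\la+\kappa)$. The rule $\ch M\mapsto[\ov M]$ for tilting modules $M$ defines a ring homomorphism $\spc$ on the character ring of $K$. Suppose that $p$ is at least the Coxeter number of each simple factor of $K$. Then by \cite{GM} the set $\Lambda$ is the interior of the fundamental alcove of $K$, and
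\begin{equation}\label{sp}
\spc\chi_K(x\bullet\la)=(-1)^{\ell(x)}[\la]
\end{equation}
for $\la\in\Lambda$ and $x$ in the affine Weyl group of $K$. Weyl characters of singular weights are then sent to zero.

\begin{definition}
Let $\Phi:\Tilt(H)\to\cV$ be the functor $M\mapsto\ov{M|_K}$. Depth in $\Phi M$ is always measured from the degree of $M_\tp$, and we put $(\Phi M)_\tp=\ov{M_\tp}$.
\end{definition}

We need to semisimplify some modules which are not tilting.

\begin{lemma}\label{lem:good}
The functor $M\mapsto\ov M$ extends to a degree preserving symmetric monoidal functor from good $K$-modules to $\cV$. It sends short exact sequences of good modules to right exact sequences.
\end{lemma}
\begin{proof}
Define $\ov M$ as the coend $\int^{T\in\Tilt(K)}\Hom_K(T,M)\otimes\ov T$. For tilting $M$ this is the previous object, by the Yoneda lemma. By (T2) the functors $\Hom_K(T,-)$ are exact on good modules, which gives right exactness. Using (T2) twice we get a presentation $R_1\to R_0\to M\to0$ by tilting modules with good kernels. So $\ov M$ is the cokernel of $\ov{R_1}\to\ov{R_0}$ and lies in $\cV$.

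The tensor product of maps induces natural morphisms $\ov M\otimes\ov{M'}\to\ov{M\otimes M'}$, compatible with associativity and symmetry. They are invertible when $M$ and $M'$ are tilting. By (T1) both sides are right exact in each variable, so they are always invertible.
\end{proof}

The category $\cV$ is semisimple and of moderate growth. By \cite{CEO} there is therefore a symmetric tensor functor $F:\cV\to\Ver_p$. Let $C$ be the group scheme in $\Ver_p$ of its monoidal automorphisms. By \cite[8.17]{Del}, $F$ identifies $\cV$ with the category of those $C$-modules on which the fundamental group of $\Ver_p$ acts in the canonical way. As usual, all modules are assumed to have this property. We omit $F$ from the notation when possible.

\section{The group scheme attached to a Levi subgroup}

\begin{definition}
Let $G$ be the affine group scheme in $\Ver_p$ whose points over a commutative algebra $A$ are the monoidal automorphisms of the functor $M\mapsto A\otimes F\Phi M$ from $\Tilt(H)$ to $A$-modules. The closed subgroups $G^+$, $G^-$ and $G^0$ consist of those $g$ for which $g-1$ strictly raises, strictly lowers, respectively preserves the degree.
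\end{definition}

The algebra $\cO(G)$ is the sum of the images of the matrix coefficient maps $(\Phi M)^*\otimes\Phi M\to\cO(G)$. It is finitely generated, because the monoid of dominant weights is. There is a natural homomorphism $C\to G^0$. Conjugation by $C$ makes $\cO(G)$ and $\cO(G^\pm)$ into ind-objects of $\cV$.

\subsection{The subgroups $G^0$ and $G^\pm$}
The {\it size} of an $H$-module is the maximum of $|\langle\mu,\alpha^\vee\rangle|$ over its weights $\mu$ and all roots $\alpha$. It is subadditive in tensor products. Fix a character $\zeta$ of $K$ with $\langle\zeta,\alpha^\vee\rangle\geq1$ for all simple roots $\alpha$ outside $K$, for example the sum of the roots of $U$. Fix also finitely many generators $\varpi$ of the monoid of dominant weights. Let $\beta\geq1$ be an integer which bounds the sizes of $T(\zeta)$ and of all $T(\varpi)$.

For $c\geq1$ put $Z_c=T(\zeta)^{\otimes c}$, and let $z:Z_c\to\kk_{c\zeta}$ be the projection onto the top component. It corresponds to a surjection $Z_c\to\nabla(c\zeta)$ with good kernel.

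\begin{lemma}\label{lem:lift}
Let $M$ be a tilting module of size at most $c$. Let $\mu$ be a $K$-dominant weight of $M$ and $i:T_K(\mu)\to M$ a $K$-homomorphism. Then $c\zeta+\mu$ is dominant, and there is an $H$-homomorphism $f:T(c\zeta+\mu)\to Z_c\otimes M$ such that $(z\otimes1)f$ restricts to $1\otimes i$ on the top component $\kk_{c\zeta}\otimes T_K(\mu)$.
\end{lemma}
\begin{proof}
The bound on the size shows that $c\zeta+\mu'$ is dominant for every $K$-dominant weight $\mu'$ of $M$. Put $T=T(c\zeta+\mu)$. By (T2), composition with $z\otimes1$ is a surjection
\[
\Hom_H(T,Z_c\otimes M)\longrightarrow\Hom_H(T,\nabla(c\zeta)\otimes M)=\Hom_{P^-}(T,\kk_{c\zeta}\otimes M).
\]
The $P^-$-module $\kk_{c\zeta}\otimes M$ is filtered by degree. Each layer has a filtration by modules $\nabla_K(c\zeta+\mu')$, so $\Ext^1_{P^-}(T,-)$ vanishes on it by (T2) and (T4). The projection $T\to T_\tp$ followed by $1\otimes i$ is a $P^-$-homomorphism to one of these layers. It therefore lifts to $\kk_{c\zeta}\otimes M$. The lift preserves degrees, so it equals $1\otimes i$ on $T_\tp$.
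\end{proof}

\begin{definition}
For a tilting module $M$ let $\Lift(M)\subset\Phi M$ be the sum of the objects $\Phi(f)((\Phi T)_\tp)$, over all tilting modules $T$ and all $H$-homomorphisms $f:T\to M$. A morphism into $\Phi M$ is {\it liftable} if its image lies in $\Lift(M)$.
\end{definition}

These subobjects are functorial in $M$, they are fixed by $G^+$, and they satisfy $\Lift(M)\otimes\Lift(M')\subset\Lift(M\otimes M')$. By (T3) and the semisimplicity of $\cV$, a nonzero liftable morphism $S(\mu)\to\Phi M$ is the restriction of $\Phi(f)$ to $(\Phi T(\mu))_\tp$ for a single $f:T(\mu)\to M$. Applying Lemma~\ref{lem:lift} to the indecomposable $K$-summands of $M$ gives
\begin{equation}\label{onto}
(\ov z\otimes1)\Lift(Z_c\otimes M)=S(c\zeta)\otimes\Phi M\qquad\text{if $M$ has size at most $c$.}
\end{equation}

\begin{prop}\label{prop:G0}
The homomorphism $C\to G^0$ is an isomorphism.
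\end{prop}
\begin{proof}
Let $g$ be a point of $G^0$. We claim that $g$ commutes with $\ov{\imath}$ for every $K$-homomorphism $i$ between tilting $H$-modules. By duality we may assume that $i:\kk\to M$ and $i\neq0$. Lemma~\ref{lem:lift} writes $1\otimes i$ as a composite of an $H$-homomorphism with the inclusion of, and the projection onto, top components. All three commute with $g$. Since $T(c\zeta)$ is a summand of $Z_c$, the element $g$ acts by the same unit on the invertible objects $(\Phi T(c\zeta))_\tp$ and $(\Phi Z_c)_\tp$. The claim follows.

Each $T_K(\mu)$ is a $K$-summand of $T(c\zeta+\mu)\otimes Z_c^*$ for large $c$. So $g$ extends uniquely to a monoidal automorphism of the functor $M\mapsto A\otimes F\ov M$ on $\Tilt(K)$. This is the same as a point of $C$.
\end{proof}

Let $\pi_c:Z_c\to\kk_{c\zeta}\otimes\kk[U]$ send $x$ to the function $u\mapsto z(ux)$. This is a $K$-homomorphism, and it is invariant under permutations of the $c$ tensor factors.

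\begin{lemma}\label{lem:pres}
The graded components of $\kk[U]$ are good $K$-modules. There are a tilting module $R_c$ of size at most $c\beta$ and an $H$-homomorphism $\rho_c:R_c\to Z_c$ with $\pi_c\rho_c=0$, such that
\[
\Phi R_c\xrightarrow{\ \Phi\rho_c\ }\Phi Z_c\xrightarrow{\ \ov{\pi_c}\ }S(c\zeta)\otimes\ov{\kk[U]}\longrightarrow0
\]
is exact in depth at most $c$, measured in $Z_c$.
\end{lemma}
\begin{proof}
The map $\pi_c$ is the surjection $Z_c\to\nabla(c\zeta)$ followed by restriction to the open cell of $H/P^-$, which is injective. In depth at most $c$ this restriction is bijective, since the dimensions agree. Indeed, they can be compared in characteristic zero. There the maximal submodule of the parabolic Verma module of highest weight $c\zeta$ is generated in the weights $c\zeta-(\langle c\zeta,\alpha^\vee\rangle+1)\alpha$, for $\alpha$ simple outside $K$, and these have depth greater than $c$. As $c$ is arbitrary, the first claim follows from (T1).

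Now apply (T2) to the kernel of $Z_c\to\nabla(c\zeta)$ to obtain $R_c$, with all weights $\leq c\zeta$. Exactness follows from Lemma~\ref{lem:good}.
\end{proof}

\begin{prop}\label{prop:Gplus}
There is an isomorphism $\cO(G^+)\cong\ov{\kk[U]}$ under which $\ov{\pi_c}$ is the matrix coefficient map $g\mapsto\ov z\circ g$. Likewise $\cO(G^-)\cong\ov{\kk[U^-]}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:good}, $\ov{\kk[U]}$ is a commutative algebra, and the coactions $M\to M\otimes\kk[U]$ define a point of $G^+$ over it. This is a homomorphism $q:\cO(G^+)\to\ov{\kk[U]}$. Let $m_c:\Phi Z_c\to S(c\zeta)\otimes\cO(G^+)$ be the matrix coefficient map, and write its image as $S(c\zeta)\otimes A_c$. Then $(1\otimes q)m_c=\ov{\pi_c}$, and $A_c\subset A_{c+1}$.

The image of $\Phi\rho_c$ is stable under $G^+$ and killed by $\ov z$. Hence it is killed by $m_c$. By Lemma~\ref{lem:pres}, $q$ therefore maps $A_c$ isomorphically onto $\ov{\kk[U]}$ in degrees $\geq-c$.

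It remains to see that the $A_c$ exhaust $\cO(G^+)$. Let $M$ have size at most $c$. By \eqref{onto} there is a section $t:S(c\zeta)\otimes\Phi M\to\Lift(Z_c\otimes M)$ of $\ov z\otimes1$. Its image is fixed by $G^+$, so for every point $g$ of $G^+$
\[
(\ov zg\otimes1)\,t=(\ov z\otimes g^{-1})\,t=1\otimes g^{-1}.
\]
Thus the matrix coefficients of $g^{-1}$ on $\Phi M$ lie in $A_c$. As $M$ varies they span $\cO(G^+)$. The argument for $G^-$ is the same with the opposite positive system.
\end{proof}

We complete the Grothendieck ring of $\cV$ by allowing sums which are bounded above in degree and finite in each degree. In this ring we put
\[
\Pi=[\cO(G^+)]=1+\text{terms of negative degree}.
\]
A Chevalley automorphism of $H$ exchanges $U$ and $U^-$ and twists each $T_K(\la)$ into its dual. By Proposition~\ref{prop:Gplus}, the graded dual of $\cO(G^-)$ therefore has class $\Pi$ as well.

\subsection{Classical groups}
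Consider the following cases, with $n_i=\dim V_i<p$ for all $i$.
\begin{enumerate}[a.)]
\item $H=\GL(V)$ with $V=\bigoplus_{i=1}^sV_i$, and $K=\prod_i\GL(V_i)$.
\item $p>2$ and $H=\SO(V)$ or $\Sp(V)$ with $V=V_0\oplus\bigoplus_{i=1}^s(V_i\oplus V_i^*)$. Here $K$ is the product of $\prod_{i\geq1}\GL(V_i)$ with $\SO(V_0)$ or $\Sp(V_0)$.
\end{enumerate}
In these cases $F$ is given by restriction to a principal $\SL_2$ in $K$, see \cite{CEN}. It sends $\ov{V_i}\neq0$ to $\sL_{n_i}$, except that an orthogonal $V_0$ of even dimension goes to $\sL_{n_0-1}\oplus\mathbf 1$. Put $X=F\Phi V$. In case a.) this is an arbitrary object of $\Ver_p$. In case b.) it carries a nondegenerate form. We write $\SO(X)$ for the group of isometries fixing the image of the determinant $\kk\to V^{\otimes\dim V}$.

\begin{prop}\label{prop:classical}
In these cases $G$ is $\GL(X)$, $\SO(X)$ or $\Sp(X)$ respectively, and $\Pi=[\Sym\mathfrak n^-]$, where $\mathfrak n^\pm$ is the Lie algebra of $G^\pm$.
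\end{prop}
\begin{proof}
The exterior powers $\bigwedge^kV$ are tilting. Every tilting module is a summand of a sum of tensor products of these and their duals, see \cite{Don}, \cite{AR}. Over $K$, the module $\bigwedge^kV$ is a sum of tensor products of exterior powers, of degree less than $p$, of the summands of $V$. So the two natural maps $V^{\otimes k}\to\bigwedge^kV\to V^{\otimes k}$ split over $K$. Hence $\Phi$ sends the first to an epimorphism and the second to a monomorphism. In particular a point of $G$ is determined by its action on $X$.

Conversely, let $g$ be a point of $\GL(X)$ commuting with $\Phi(f)$ for all $H$-homomorphisms $f$ between tensor products of copies of $V$ and $V^*$. Then $g$ acts on $\Phi(\bigwedge^kV)$, which is the image of the antisymmetrizer. It commutes with $\Phi(f)$ for all $H$-homomorphisms between products of exterior powers and their duals, as we can test this after composing with the above epimorphisms and monomorphisms. So $g$ defines a point of $G$.

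By the first fundamental theorem of invariant theory \cite{dCP}, the homomorphisms between tensor products of $V$ and $V^*$ are generated by permutations, evaluation and coevaluation, together with the form in case b.) and the determinant for $\SO(V)$. This identifies $G$. Finally, $x\mapsto1+x$ in case a.) and the Cayley transform in case b.) are $C$-equivariant isomorphisms of schemes $\mathfrak n^\pm\to G^\pm$, and $(\mathfrak n^+)^*\cong\mathfrak n^-$.
\end{proof}

\subsection{Frobenius kernels}
We recall the construction, compare \cite{Kan24} and \cite{CS}. By \cite{EOV}, for $i\geq2$ we have
\begin{equation}\label{nilp}
\Sym^j\sL_i=0\quad\Longleftrightarrow\quad j>p-i.
\end{equation}
Let $A$ be a finitely generated commutative augmented algebra in $\Ver_p$, and let $r\geq1$. Denote by $A^{[r]}$ the algebra of $p^r$-th powers of elements of $\Hom(\mathbf 1,A)$. By \eqref{nilp} we have $(A\otimes A')^{[r]}=A^{[r]}\otimes A'^{[r]}$. The {\it Frobenius kernel} of the pointed scheme $\operatorname{Spec}A$ is cut out by the augmentation ideal of $A^{[r]}$. It is a finite scheme which depends only on the formal neighbourhood of the base point, and its formation commutes with products.

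In particular $\cO(G)^{[r]}$ is a Hopf subalgebra, and the Frobenius kernel $G_r$ is a normal subgroup of $G$. In the same way we obtain $G_r^\pm$ and $C_r$. The duals of their coordinate algebras are finite Hopf algebras $N_r$, $N_r^\pm$ and $N_r^0$ in $\cV$. By construction,
\begin{equation}\label{agree}
\cO(G^\pm)\to\cO(G_r^\pm)\text{ is bijective in degrees of absolute value less than }p^r.
\end{equation}

\begin{lemma}\label{lem:triangular}
Multiplication $N_r^-\otimes N_r^0\otimes N_r^+\to N_r$ is an isomorphism. The component $\theta_r$ of highest degree in $\cO(G_r^-)$ is invertible, and $(N_r^-)^*\cong N_r^-\otimes\theta_r$.
\end{lemma}
\begin{proof}
Let $g$ be a point of $G$ which is trivial modulo a nilpotent ideal. On each $\Phi M$ it has a unique Gauss decomposition $g=g^-g^0g^+$ with respect to the grading. By uniqueness the three factors are natural and monoidal. So, by Proposition~\ref{prop:G0}, multiplication $G^-\times C\times G^+\to G$ is an isomorphism on formal neighbourhoods of the identity. Passing to Frobenius kernels gives the first claim.

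For any finite Hopf algebra $N$ in $\cV$ there is an invertible object $\theta$ with $N^*\cong N\otimes\theta$, see \cite{Tak}. The component of highest degree in $N_r^-$ is $\mathbf 1$, so here $\theta=\theta_r$.
\end{proof}

We define $\la^\dagger\in\Lambda$ by $S(\la^\dagger)=\theta_r\otimes S(\la)^*$. Let $h_r$ be the largest absolute value of a degree occurring in $N_r^+$ or $N_r^-$.

For $\GL(X)$ these data are explicit. For $i\neq j$ put $a=\min(n_i,n_j)$ and $b=\max(n_i,n_j)$. By \eqref{fusion} and \eqref{nilp}, the block $\sL_a\otimes\sL_b$ contributes to $\cO(G_r^\pm)$ an algebra of top polynomial degree $m_{ij}=a(p-b)+\delta_{ab}(p^r-p)$. Hence $h_r=\sum_{i<j}(j-i)m_{ij}$, and $\theta_r$ is the invertible object $S(\vartheta)$ with
\begin{equation}\label{theta}
|\vartheta^i|=\sum_{j>i}m_{ij}-\sum_{j<i}m_{ij}\qquad(1\leq i\leq s).
\end{equation}
This determines $\theta_r$, since for $n<p$ the Verlinde category of $\GL_n$ has exactly one invertible object in each degree.

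\section{The truncation theorem}

Fix $D\geq1$. For a tilting module $T$, let $\ff$ be the projection of $\Phi T$ onto its components of depth at most $D$. Then $\ff\,\Phi T$ is a $G^+$-submodule and a $G^-$-quotient module of $\Phi T$. We denote by $\End_{G^+,G^-}(\ff\,\Phi T)$ the algebra of its endomorphisms in $\cV$ commuting with both actions.

\begin{definition}
A weight $\nu$ is {\it $D$-deep} if $\nu-\beta D(D+1)\zeta$ is dominant.
\end{definition}

The following statement is the technical core of the paper. We prove it in Section~\ref{sec:lift}.

\begin{prop}\label{prop:key}
Let $\nu$ be $D$-deep and $\mu\in\Lambda$ with $\hgt(\nu-\mu)\leq D$. Then every morphism $S(\mu)\to\Phi T(\nu)$ whose image is fixed by $G^+$ is liftable.
\end{prop}

\begin{theorem}[Truncation theorem]\label{thm:main}
If $\nu$ is $D$-deep, then $\Phi$ induces a surjective homomorphism of algebras
\[
\End_H(T(\nu))\longrightarrow\End_{G^+,G^-}(\ff\,\Phi T(\nu)).
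\]
\end{theorem}
\begin{proof}
Put $T=T(\nu)$. The weight $-\nu$ is $D$-deep for the opposite positive system, with $-\zeta$ and $-\hgt$ in place of $\zeta$ and $\hgt$. We may thus apply Proposition~\ref{prop:key} to $T^*$ and dualize. This shows that every nonzero $G^-$-invariant morphism $\Phi T\to S(\mu)$ with $\hgt(\nu-\mu)\leq D$ is the top component of $\Phi(f')$ for some $f':T\to T(\mu)$.

Let $\varphi\in\End_{G^+,G^-}(\ff\,\Phi T)$ vanish in depth less than $d$, where $0\leq d\leq D$. By induction on $d$, it suffices to find an element of $\End_H(T)$ which agrees with $\varphi$ in depth at most $d$.

Let $\varphi_d:\Phi T\to\Phi T$ be the projection onto depth $d$ followed by $\varphi$. Since $\varphi$ commutes with $G^+$ and vanishes in smaller depth, the image of $\varphi_d$ is fixed by $G^+$. On the $G^-$-quotient of $\Phi T$ formed by the depths $\leq d$, the map $\varphi$ is a $G^-$-homomorphism into the component of depth $d$, where $G^-$ acts trivially. So $\varphi_d$ is $G^-$-invariant as a map onto its image. Decomposing this image into simple objects, we get
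\[
\varphi_d=\sum_iu_i\psi_i,\qquad\psi_i:\Phi T\to S(\mu_i),\quad u_i:S(\mu_i)\to\Phi T,
\]
where $\hgt(\nu-\mu_i)=d$, each $\psi_i$ is $G^-$-invariant, and each $u_i$ has image fixed by $G^+$.

By Proposition~\ref{prop:key} and the first paragraph, $u_i$ and $\psi_i$ come from homomorphisms $f_i:T(\mu_i)\to T$ and $f_i':T\to T(\mu_i)$. The morphism $\Phi(f_if_i')$ vanishes in depth less than $d$, because $T(\mu_i)$ is zero in those degrees. In depth $d$ it equals $u_i\psi_i$. Hence $\sum_if_if_i'$ is as required.
\end{proof}

\section{Consequences: decomposition numbers and characters}\label{sec:cons}

Let $\cC_r$ be the category of $G_rC$-modules. Its objects are the $N_r$-modules in $\cV$ on which $N_r^0$ acts through the given action of $C$. It is a tensor category. If $\kappa$ is $p^r$ times a character of $K$, then $C_r$ acts trivially on $S(\kappa)$. So $S(\kappa)$ with the trivial action of $G_r$ is an invertible object of $\cC_r$.

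Induce $S(\la)$ from $N_r^0N_r^+$ and coinduce it from $N_r^-N_r^0$. By Lemma~\ref{lem:triangular} this gives modules
\[
\Delta_r(\la)\cong N_r^-\otimes S(\la),\qquad\nabla_r(\la)\cong S(\la)\otimes\cO(G_r^+).
\]
Both have top component $S(\la)$. A proper submodule of $\Delta_r(\la)$ misses this component, and a nonzero submodule of $\nabla_r(\la)$ contains it. Hence the images $L_r(\la)$ of the natural maps $\Delta_r(\la)\to\nabla_r(\la)$ are precisely the simple objects of $\cC_r$. By \eqref{agree}, the maps $\Delta_r(\la)\to\Delta_{r+1}(\la)$ and $\nabla_{r+1}(\la)\to\nabla_r(\la)$ are bijective in depth less than $p^r$. So there is a unique element $\ch L(\la)$ of the completed Grothendieck ring which agrees with $[L_r(\la)]$ in depth less than $p^r$, for all $r$. Defining $d_{\mu,\la}$ by \eqref{defd}, we get
\begin{equation}\label{dr}
d_{\mu,\la}=[\nabla_r(\mu):L_r(\la)]\qquad\text{if }\hgt(\mu-\la)<p^r.
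\end{equation}

These limits include the irreducible characters that we are looking for. Let $G^c$ be the smallest open and closed subgroup of $G$ containing $C$. For $G=\GL(X)$ we have $G^c=G$, since $G(\kk)$ is a product of ordinary general linear groups.

\begin{lemma}\label{lem:simple}
Let $M$ be a simple $G^c$-module. Then its top component is a simple object $S(\la)$, and $[M]=\ch L(\la)$.
\end{lemma}
\begin{proof}
It suffices to show that $M$ is simple in $\cC_r$ for all large $r$. The images of the $N_r$ in $M\otimes M^*$ form an increasing chain, which becomes constant. So for large $r$ a submodule $M'$ in $\cC_r$ is stable under all Frobenius kernels. Its stabilizer $G'\subset G^c$ is a closed subgroup containing $C$, and the ideal $I$ of $G'$ lies in every power of the augmentation ideal.

By \eqref{nilp}, the nontrivial simple summands of a generating subobject of $\cO(G^c)$ generate a nilpotent ideal. So $\cO(G^c)$ is finite over the ordinary noetherian ring generated by the trivial summands. By Krull's intersection theorem, $I$ is killed by an element of this ring with value $1$ at the identity. Thus $G'$ contains an open neighbourhood of the identity. Translating by $G'(\kk)$ shows that $G'$ is open. Hence $G'=G^c$, and $M'$ is $0$ or $M$.
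\end{proof}

\begin{lemma}\label{lem:Q}
For $\la\in\Lambda$ there is an indecomposable projective and injective object $Q_r(\la)$ of $\cC_r$ with top component $S(\la^\dagger)$ and
\[
[Q_r(\la)]=[N_r^-]\sum_\mu[\nabla_r(\mu):L_r(\la)]\,[\mu^\dagger].
\]
\end{lemma}
\begin{proof}
The module $N_r\otimes_{N_r^0}S(\la)$ is projective in $\cC_r$ and free over $N_r^-$. So $L_r(\la)$ has a projective cover $P_r(\la)$, which is projective over $N_r^-$. Since $N_r^-$ is graded with degree zero part $\mathbf 1$, and $\cV$ is semisimple, Nakayama's lemma gives $P_r(\la)\cong N_r^-\otimes E$, where $E$ is the object of $N_r^-$-coinvariants. The multiplicity of $S(\mu)$ in $E$ is
\[
\dim\Hom_{\cC_r}(P_r(\la),\nabla_r(\mu))=[\nabla_r(\mu):L_r(\la)].
\]
This is $1$ for $\mu=\la$, and otherwise it vanishes unless $\hgt(\mu)>\hgt(\la)$. In a tensor category, duals of projective objects are both projective and injective \cite[6.1.3]{EGNO}. By Lemma~\ref{lem:triangular}, $Q_r(\la)=P_r(\la)^*$ has the stated properties.
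\end{proof}

\begin{theorem}\label{thm:char}
Let $H$, $K$ and $p$ be arbitrary. Let $\la\in\Lambda$ and $r\geq1$. Let $\kappa$ be $p^r$ times a character of $K$, chosen such that
\begin{equation}\label{bound}
\la^\dagger+\kappa-c\zeta\ \text{ is dominant, where }c=\max(\beta p^{2r},h_r).
\end{equation}
Then, for all $\mu\in\Lambda$ with $0\leq\hgt(\mu-\la)<p^r$, the decomposition number $d_{\mu,\la}$ is the coefficient of $[\mu^\dagger+\kappa]$ in
\[
\Pi^{-1}\spc\ch T(\la^\dagger+\kappa).
\]
\end{theorem}
Note that \eqref{bound} holds for every large multiple $\kappa$ of $p^r\zeta$.
\begin{proof}
Put $\nu=\la^\dagger+\kappa$, $M=\Phi T(\nu)$ and $Q=Q_r(\la)\otimes S(\kappa)$. Both $M$ and $Q$ have top component $S(\nu)$. We first show that $Q$ is a summand of $M$ in $\cC_r$.

The module $T'=Z_c\otimes T(\nu-c\zeta)$ has top component $T_K(\nu)$. So it is the sum of $T(\nu)$ and a module concentrated in lower degrees. The natural map $\Phi T'\to\nabla_r(\nu)$ vanishes on the latter summand. On $\Phi Z_c\otimes S(\nu-c\zeta)$ it is induced by $\ov{\pi_c}\otimes1$. As $c\geq h_r$, it is surjective by Lemma~\ref{lem:pres} and Proposition~\ref{prop:Gplus}. Thus $M\to\nabla_r(\nu)$ is surjective. The same argument for $M^*$ and the opposite positive system shows that $\Delta_r(\nu)\to M$ is injective.

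Since $Q$ is injective, the natural map $\Delta_r(\nu)\to Q$ extends to $M\to Q$. Since $Q$ is projective, the natural map $Q\to\nabla_r(\nu)$ lifts to $Q\to M$. The composite $Q\to M\to Q$ is the identity on the top component. It is therefore an automorphism of the indecomposable object $Q$. We obtain an idempotent $e\in\End_{\cC_r}(M)$ with image isomorphic to $Q$.

Now take $D=p^r-1$, so that $\nu$ is $D$-deep. By \eqref{agree}, $e$ restricts to a nonzero idempotent in $\End_{G^+,G^-}(\ff M)$. By Theorem~\ref{thm:main} this algebra is a quotient of the local algebra $\End_H(T(\nu))$. So $e$ is the identity on $\ff M$. Therefore $[M]=\spc\ch T(\nu)$ and $[Q]$ agree in depth less than $p^r$. In this range $[N_r^-]$ agrees with $\Pi$. As $\hgt(\la^\dagger-\mu^\dagger)=\hgt(\mu-\la)$, the theorem follows from Lemma~\ref{lem:Q} and \eqref{dr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
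Combine Theorem~\ref{thm:char} with Proposition~\ref{prop:classical} and \eqref{RW}.
\end{proof}

The same combination gives the formula of Theorem~\ref{thmA} for the groups $\SO(X)$ and $\Sp(X)$ of Proposition~\ref{prop:classical}, with $H=\SO(V)$ or $\Sp(V)$. In all cases the characters are obtained by induction on the depth from
\[
\ch L(\mu)=\Pi\cdot[\mu]-\sum_{\la\neq\mu}d_{\mu,\la}\ch L(\la).
\]
Only finitely many $\la$ matter up to a given depth, as each of them occurs in $\Pi\cdot[\mu]$. By Lemma~\ref{lem:simple} this determines the character of every simple $G^c$-module.

\section{Liftability of invariants}\label{sec:lift}

It remains to prove Proposition~\ref{prop:key}. We would like to use \eqref{onto} for modules $M$ whose size is much larger than $c$. This is possible in small depth, because there most tensor factors stay in their top component. The next definition records this.

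\begin{definition}
Let $M'$ be a tilting module and $E\subset W\subset\Phi M'$ subobjects. Consider all $H$-homomorphisms $f:T\otimes M\to M'$ such that $T$ and $M$ are tilting, $M$ has size at most $c$, and the image of $\Phi(f)$ lies in $W$. We call $E$ {\it $c$-reachable in $W$} if it is contained in the sum of the objects $\Phi(f)((\Phi T)_\tp\otimes\Phi M)$.
\end{definition}

Sums of $c$-reachable subobjects are $c$-reachable. If $E$ is $c$-reachable in $W$ and $E'$ is $c'$-reachable in $W'$, then $E\otimes E'$ is $(c+c')$-reachable in $W\otimes W'$.

\begin{lemma}\label{lem:reach}
If $E$ is $c$-reachable in $W\subset\Phi M'$, then $S(c\zeta)\otimes E$ is contained in the image of $\Lift(Z_c\otimes M')\cap(\Phi Z_c\otimes W)$ under $\ov z\otimes1$.
\end{lemma}
\begin{proof}
Let $f$ be as in the definition. After permuting factors, $(\Phi T)_\tp\otimes\Lift(Z_c\otimes M)$ lies in $\Lift(Z_c\otimes T\otimes M)$. So $1\otimes\Phi(f)$ maps it into the given intersection. By \eqref{onto}, the further image under $\ov z\otimes1$ is $S(c\zeta)\otimes\Phi(f)((\Phi T)_\tp\otimes\Phi M)$. Now sum over $f$.
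\end{proof}

Let $J_c\subset\Phi Z_c$ be the kernel of $\ov{\pi_c}$. It is zero in depth $0$.

\begin{lemma}\label{lem:small}
Let $0\leq d\leq c$.
\begin{enumerate}[1.)]
\item If $Y$ is a tensor product of tilting modules of size at most $\beta$, then the component of depth $d$ in $\Phi Y$ is $d\beta$-reachable in $\Phi Y$.
\item The component of depth $d$ in $J_c$ is $d\beta$-reachable in $J_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The component in 1.) is a sum of tensor products of graded components, of which at most $d$ have positive depth. For each such summand let $M$ be the product of the corresponding factors of $Y$, let $T$ be the product of the others, and let $f$ be the permutation. This proves 1.).

For 2.) we may assume $d\geq1$. Write $Z_c=Z_{c-d}\otimes Z_d$, with $Z_0=\kk$. Let $E$ be the component of depth $d$ in $(\Phi Z_{c-d})_\tp\otimes\Phi Z_d$. As in 1.), the component of depth $d$ in $\Phi Z_c$ is
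\[
\sum_\sigma\sigma E=E+\sum_\sigma(1-\sigma)E,
\]
where $\sigma$ runs through the permutations of the $c$ factors. The map $\pi_c$ is invariant under $\sigma$, so the whole image of $\Phi(1-\sigma)$ lies in $J_c$. Hence $(1-\sigma)E$ is $d\beta$-reachable in $J_c$, and the component of depth $d$ in $J_c$ equals $(E\cap J_c)+\sum_\sigma(1-\sigma)E$.

On $E$ the map $\ov{\pi_c}$ is $1\otimes\ov{\pi_d}$. By Lemma~\ref{lem:pres}, $E\cap J_c$ is thus contained in the image of $(\Phi Z_{c-d})_\tp\otimes\Phi R_d$ under $\Phi(1\otimes\rho_d)$. Moreover $\pi_c(1\otimes\rho_d)=0$, because $\pi_c$ is the product of $\pi_{c-d}$ and $\pi_d$. Since $R_d$ has size at most $d\beta$, also $E\cap J_c$ is $d\beta$-reachable in $J_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $c=\beta D$, $Z=Z_c$ and $J=J_c$. Write the dominant weight $\nu-(D+1)c\zeta$ as a sum of generators $\varpi$, and let $Y$ be the tensor product of the corresponding modules $T(\varpi)$. Then $T(\nu)$ is a summand of
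\[
M=Z^{\otimes(D+1)}\otimes Y,
\]
and the two have the same top degree. So it suffices to prove the statement for $M$. Let $u:S(\mu)\to\Phi M$ have image fixed by $G^+$ and of depth $d\leq D$. We claim that for $0\leq j\leq D+1$ we can subtract a liftable morphism from $u$ so that its image lies in
\[
W_j=J^{\otimes j}\otimes(\Phi Z)^{\otimes(D+1-j)}\otimes\Phi Y.
\]
This proves the proposition, since $W_{D+1}$ is zero in depth at most $D$.

The claim is trivial for $j=0$. Assume that $u$ has image in $W_j$ for some $j\leq D$. Move the $(j+1)$st factor $Z$ to the front. Then $W_j=\Phi Z\otimes W$ and $W_{j+1}=J\otimes W$, where
\[
W=J^{\otimes j}\otimes(\Phi Z)^{\otimes(D-j)}\otimes\Phi Y.
\]
The component $E$ of depth $d$ in $W$ is a sum of tensor products of components whose depths add up to $d$. By Lemma~\ref{lem:small} it is $d\beta$-reachable, hence $c$-reachable, in $W$. The morphism $(\ov z\otimes1)u$ has image in $S(c\zeta)\otimes E$. By Lemma~\ref{lem:reach} and the semisimplicity of $\cV$ there is a liftable $u':S(\mu)\to\Phi Z\otimes W$ with $(\ov z\otimes1)u'=(\ov z\otimes1)u$.

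The image of $u-u'$ is still fixed by $G^+$. So for every point $g$ of $G^+$ we have
\[
(\ov zg\otimes1)(u-u')=(1\otimes g^{-1})(\ov z\otimes1)(u-u')=0.
\]
For the universal point this says $(\ov{\pi_c}\otimes1)(u-u')=0$, by Proposition~\ref{prop:Gplus}. Hence $u-u'$ has image in $J\otimes W=W_{j+1}$, which completes the induction.
\end{proof}

\section{Example: the group $\GL(\sL_1\oplus\sL_2)$ for $p=5$}

Here $H=\GL_3$ and $K=\GL_1\times\GL_2$. The set $\Lambda$ consists of the weights $(a|b,c)$ with $0\leq b-c\leq3$, and $\hgt(a|b,c)=a$. We have
\[
\Pi=[0|0,0]+[-1|1,0]+[-2|2,0]+[-3|3,0],\qquad\theta_r=S(3|0,-3).
\]
We illustrate the formula with $\nu=(5,0,0)$. This weight is far below the bound \eqref{bound}, so we check the outcome separately.

The module $T(\nu)=\Sym^4V\otimes V$ has character $\chi_H(5,0,0)+\chi_H(4,1,0)$. By \eqref{sp}, the map $\spc$ sends $\chi_K(1|4,0)$ to $0$ and $\chi_K(0|5,0)$ to $-[0|4,1]$. The branching rule then gives
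\begin{align*}
\spc\chi_H(5,0,0)&=[5|0,0]+[4|1,0]+[3|2,0]+[2|3,0]-[0|4,1],\\
\spc\chi_H(4,1,0)&=[4|1,0]+[3|2,0]+[3|1,1]+[2|3,0]+[2|2,1]+[1|3,1]+[0|4,1].
\end{align*}
The terms $[0|4,1]$ cancel, and we find
\[
\Pi^{-1}\spc\ch T(5,0,0)=[5|0,0]+[4|1,0]=[\la^\dagger]+[\mu^\dagger]
\]
for $\la=(-2|0,-3)$ and $\mu=(-1|-1,-3)$. The formula of Theorem~\ref{thmA} thus returns $d_{\mu,\la}=1$.

To confirm this, note that the part of $\Pi\cdot[\mu]$ of depth one is $[\la]+[-2|-1,-2]$. The $G$-module $\Phi(\Sym^2V^*\otimes\det^{-1})$ has top component $S(\mu)$ and does not contain $S(\la)$. So $[\la]$ does not occur in $\ch L(\mu)$, and $d_{\mu,\la}=1$ by \eqref{defd}.

\end{document}
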